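\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\EP}{Erd\H{o}s-P\'{o}sa}
\DeclareMathOperator{\dist}{dist}

\title{The coarse Erd\H{o}s-P\'{o}sa theorem\\ for cycles through prescribed vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that cycles through prescribed vertices have the far apart \EP\ property. More precisely, let $G$ be a graph and $S\subseteq V(G)$. Either $G$ has $k$ cycles meeting $S$ that are pairwise at distance more than $d$, or $\Oh(k\log k)$ balls of radius $14d$ hit all cycles meeting $S$. Both bounds are optimal up to a constant factor. Previously, such a theorem was known only for $d\le 1$, with $\Oh(k^{13})$ balls for $d=1$.

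The same argument handles long cycles, long induced cycles and fat cycles through $S$.

We also show that for $d=1$ balls of radius $1$ suffice, and that the packing or the $\Oh(k\log k)$ balls can then be found in polynomial time. This confirms a conjecture of Ahn and Kwon.
\end{abstract}

\section{An Unexpected Party}

If a graph has $k$ disjoint cycles, then at least $k$ vertices are needed to hit all its cycles. The \EP\ theorem~\cite{EP} is an approximate converse: if it does not, then $\Oh(k\log k)$ vertices suffice, and this order cannot be improved.

A classical extension concerns \emph{$S$-cycles}, the cycles that meet a prescribed set $S$ of vertices. Kakimura, Kawarabayashi and Marx~\cite{KKM} proved that they have the \EP\ property. Pontecorvi and Wollan~\cite{PW} obtained the optimal bound $\Oh(k\log k)$, and Bruhn, Joos and Schaudt~\cite{BJS} treated long $S$-cycles. Unlike for ordinary cycles, the absence of a packing does not make the graph tree-like here, since $G-S$ can be any graph at all.

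\medskip

Coarse graph theory~\cite{GP} asks for versions of such theorems in which the packed objects are far apart and the hitting set consists of balls. For ordinary cycles there is now a good understanding. Ahn, Gollin, Huynh and Kwon~\cite{AGHK} dealt with \emph{anticomplete} cycles, that is, cycles at distance more than~$1$. Dujmovi\'c, Joret, Micek and Morin~\cite{DJMM} dealt with distance more than $d$, using $\Oh(k^{18}\operatorname{polylog}k)$ balls of radius $19d$. Chudnovsky et al.~\cite{CDJ} reduced this to $\Oh(k\log k)$ balls of radius $\Oh(d)$ and extended it to long cycles. Albrechtsen, Bonamy, Bourneuf and Davies~\cite{ABBD} then proved the coarse \EP\ conjecture of~\cite{GP}, which is about fat cycles. See \cite{AJK,CRT,CMPRR,DGH} for other objects.

Much less is known about $S$-cycles. Ahn and Kwon~\cite{AK} recently proved that a graph has either $k$ anticomplete $S$-cycles of length at least $\ell$, or $\Oh(\ell k^{13}+\ell^3k^2)$ balls of radius~$1$ that hit all such cycles. They turn to larger distances in their list of open problems~\cite[Section~8]{AK}. To our knowledge, no bound was known for any $d\ge2$, even with a radius that depends on $k$. Our main result settles this problem. All graphs in this paper are finite.

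\begin{theorem}\label{thm:main}
Let $k,d\in\N$, let $G$ be a graph and let $S\subseteq V(G)$. If $G$ has no $k$ $S$-cycles that are pairwise at distance more than $d$, then there is a set $X$ of $\Oh(k\log k)$ vertices such that every $S$-cycle is at distance at most $14d$ from $X$.
\end{theorem}

Already for $S=V(G)$ the order $k\log k$ is necessary, and the radius must be at least $d$~\cite{CDJ}. We derive Theorem~\ref{thm:main} from a more technical statement, Theorem~\ref{thm:ring}. It applies to every property of cycles that can be certified inside a few small balls, and so it also gives the next two theorems.

\begin{theorem}\label{thm:long}
Let $k,d,\ell\in\N$ with $\ell\ge3$, let $G$ be a graph and let $S\subseteq V(G)$. If $G$ has no $k$ $S$-cycles of length at least $\ell$ that are pairwise at distance more than $d$, then there is a set $X$ of $\Oh(\lceil\ell/d\rceil^2k\log k)$ vertices such that every such cycle is at distance at most $14d$ from $X$.

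Furthermore, for $\ell\ge 4$ the same holds for induced $S$-cycles of length at least $\ell$, with $15d$ in place of $14d$.
\end{theorem}

Taking $S=V(G)$ and $d\ge\ell$ recovers the finite case of \cite[Theorems~1.3 and~1.4]{ABBD} for $\ell\ge4$. For induced cycles, a radius that does not depend on $\ell$ was obtained for $d=1$ and $S=V(G)$ in~\cite{CMPRR}.

Say that a cycle $C$ is \emph{$q$-fat at} a vertex $v$ if the vertices of $C$ within distance $3q$ of $v$ form a subpath of $C$ that is a geodesic of length $6q$ with midpoint $v$. Such a cycle is $q$-fat in the sense of~\cite{ABBD}.

\begin{theorem}\label{thm:fat}
Let $k,q\in\N$, let $G$ be a graph, let $S\subseteq V(G)$, and let $\mathcal C$ be the set of cycles that are $q$-fat at some vertex of $S$. If no $k$ cycles in $\mathcal C$ are pairwise at distance more than $3q$, then there is a set $X$ of $\Oh(k\log k)$ vertices such that every cycle in $\mathcal C$ is at distance at most $45q$ from $X$.
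\end{theorem}

For $d=1$, Theorem~\ref{thm:main} uses fewer balls than~\cite{AK}, but larger ones. Ahn and Kwon conjectured that one can have the optimal number and the optimal radius together.

\begin{conjecture}[{\cite[Conjecture~8.2]{AK}}]\label{conj:AK}
Given $k\in\N$, a graph $G$ and $S\subseteq V(G)$, one can find in polynomial time either $k$ pairwise anticomplete $S$-cycles, or a set $X$ of $\Oh(k\log k)$ vertices such that every $S$-cycle is at distance at most $1$ from $X$.
\end{conjecture}

We prove this by a separate, short argument.

\begin{theorem}\label{thm:induced}
Conjecture~\ref{conj:AK} is true.
\end{theorem}

\paragraph{How this paper is organised.}
Section~\ref{sec:prelim} states Theorem~\ref{thm:ring} and two tools, and Section~\ref{sec:sketch} sketches the proof. The proof occupies Sections~\ref{sec:crabs} to~\ref{sec:forge}. We deduce Theorems~\ref{thm:main} to~\ref{thm:fat} in Section~\ref{sec:final}, and prove Theorem~\ref{thm:induced} in Section~\ref{sec:induced}. Section~\ref{sec:discuss} discusses limitations and open problems.

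\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Logarithms are in base $2$, implicit constants are absolute, and $\Oh(k\log k)$ means $\Oh(k\log(2k))$.

Distances are measured in the ambient graph $G$ unless stated otherwise. We write $B(Y,r)$ for the set of vertices at distance at most $r$ from a vertex or a vertex set $Y$. Walks are identified with their vertex sets where convenient. For a function $w$ on $V(G)$ we put $w(Y)=\sum_{v\in Y}w(v)$.

\subsection{Gates and rings}

\begin{definition}
A \emph{gate} in $G$ is a triple $g=(K,h_1,h_2)$, where $K\subseteq V(G)$ is connected and the \emph{posts} $h_1,h_2$ are distinct vertices of $K$. Let $G_g$ be obtained from $G$ by deleting $K\setminus\{h_1,h_2\}$ and, if it exists, the edge $h_1h_2$. A \emph{handle} of $g$ is a path in $G_g$ between the two posts. A \emph{ring} of $g$ is a set $K\cup V(Q)$, where $Q$ is a handle.

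The gate is \emph{$(m,d)$-small} if $K\subseteq B(Z,d)$ for some set $Z\subseteq K$ of at most $m$ vertices. We fix one such set and call its elements the \emph{centres} of $g$.
\end{definition}

\begin{theorem}[Ring theorem]\label{thm:ring}
Let $k,m,d\in\N$ and let $\mathcal G$ be a set of $(m,d)$-small gates in a graph~$G$. Then one of the following holds:
\begin{itemize}
\item there are $k$ rings of gates in $\mathcal G$ that are pairwise at distance more than $d$; or
\item there is a set $X$ of $\Oh(m^2k\log k)$ vertices such that $B(X,14d)$ meets every ring of every gate in $\mathcal G$.
\end{itemize}
\end{theorem}

\subsection{Two tools}

Kakutani's theorem~\cite{Kak} says the following. If $\Phi$ maps each point of a simplex to a nonempty convex subset of that simplex, and $\Phi$ has a closed graph, then $\mu\in\Phi(\mu)$ for some point $\mu$. We use it in this form.

\begin{lemma}\label{lem:fixed}
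Let $\mathcal P$ be a finite nonempty set and let $\Delta$ be the simplex of probability measures on~$\mathcal P$. Let $(\Delta_P:P\in\mathcal P)$ be closed sets with union $\Delta$. Then some $\mu\in\Delta$ lies in $\Delta_P$ for every $P$ with $\mu(P)>0$.
\end{lemma}

\begin{proof}
Let $\Phi(\mu)$ be the set of probability measures supported on $\{P:\mu\in\Delta_P\}$. It is nonempty and convex. Suppose that $\mu_t\to\mu$ and $\mu'_t\to\mu'$ with $\mu'_t\in\Phi(\mu_t)$. If $\mu'(P)>0$, then $\mu_t\in\Delta_P$ for all large $t$, and so $\mu\in\Delta_P$. Hence $\Phi$ has a closed graph, and a fixed point is as desired.
\end{proof}

The second tool is standard. Loops and pairs of parallel edges count as cycles.

\begin{lemma}\label{lem:girth}
A multigraph with $v\ge1$ vertices and at least $2v$ edges has a cycle of length at most $2\log v+2$.
\end{lemma}

\begin{proof}
We may assume that it is simple. Repeatedly deleting vertices of degree at most $2$ leaves a nonempty subgraph of minimum degree at least $3$. If this subgraph has girth $\gamma$, then breadth-first search shows that it has at least $2^{\lfloor(\gamma-1)/2\rfloor}$ vertices.
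\end{proof}

\section{Proof sketch and overview}\label{sec:sketch}

Our proof resembles the way in which fat cycles are certified and packed in~\cite{ABBD} in three respects. First, fatness is witnessed by a short geodesic and a ball that the rest of the cycle avoids \cite[Section~5]{ABBD}; gates play a similar role. Second, one should not build the packing directly. The `coral reefs' of \cite[Section~8]{ABBD} consist of objects that may collide in a sparse way, at the price of a few balls for each object. Third, the final cycles are lifted from ordinary cycles of an auxiliary graph.

In~\cite{ABBD} the collisions are controlled by showing that $G$ is locally tree-like outside a few balls. This fails for $S$-cycles, and we replace it with an equilibrium argument.

Our objects are \emph{crabs}. A crab is a gate with two \emph{claws}, one growing out of each post. Let $n=\Theta(k\log k)$ and suppose that we are given a probability measure $\mu$ on crabs. We grow a new crab away from the places that $\mu$ crowds, and stop each claw once it catches a $\mu$-random crab with probability $40/n$. A claw must also be unlikely to run through the gate of a random crab on its way. The main point of Section~\ref{sec:crabs} is that all this is possible unless few balls hit all rings.

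In Section~\ref{sec:pool}, Lemma~\ref{lem:fixed} provides a measure $\mu$ whose crabs all have these properties with respect to $\mu$ itself. Topological arguments have been used for packing and covering before, notably for $d$-intervals by Tardos~\cite{Tar} and Kaiser~\cite{Kai}.

In Section~\ref{sec:forge} we draw $n$ independent crabs from $\mu$ and call a quarter of them \emph{hubs}. Almost every other crab either contains a ring already or catches a hub with each claw. In the latter case we view it as an edge between two hubs. Cycles of this multigraph lift to rings, and a typical crab is close to only boundedly many others. Removing cycles of length $\Oh(\log n)$ greedily then gives $k$ rings that are far apart.

\medskip

\noindent\textbf{Definition of parameters:} Throughout Sections~\ref{sec:crabs} to~\ref{sec:forge} we fix $G,\mathcal G,k,m,d$ as in Theorem~\ref{thm:ring}, and all gates belong to $\mathcal G$. Let $n$ be the least positive multiple of $4$ with $n\ge10^{28}k\log n$, and set
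\[
p=\frac{40}{n},\qquad s=\frac{10^{-16}}{n},\qquad \eta=\frac{s}{2m},\qquad N=\Big\lceil\frac{p/s+2}{s}\Big\rceil .
\]
We have made no attempt to optimise the constants. Since $4m/\eta+mN=\Oh(m^2k\log k)$, we may assume that
\begin{equation}\label{eq:star}
\text{for every set $X$ of at most $4m/\eta+mN$ vertices, some ring avoids $B(X,14d)$.}\tag{$\ast$}
\end{equation}

\section{The healthy crab lemma (aka Growing two claws)}\label{sec:crabs}

\begin{definition}[Crab]
Let $g=(K,h_1,h_2)$ be a gate. A \emph{claw} at a post $h$ is a nonempty set of walks in $G_g$, called \emph{routes}, that start at $h$ and have length at most $|V(G)|+d$. One route is distinguished as the \emph{tip}. We require the following.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} Every initial segment of a route is a route.
\item\label{C2} Let $R$ be a route, and let $v$ be a vertex of $R$ at distance more than $d$ both from $K$ and from the last vertex of $R$. Then every vertex of $B(v,d)$ is the last vertex of a route contained in $B(R,d)$.
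\end{enumerate}
A \emph{crab} $P$ consists of a gate and a claw at each of its posts. We write $K(P)$ for the set $K$, and $K^+(P)=B(K(P),2d)$. The crab is \emph{closed} if one of its routes is a handle.
\end{definition}

The set $\mathcal P$ of all crabs is finite. It is nonempty, since there is a gate by \eqref{eq:star} and a walk of length $0$ forms a claw. Note that $K^+(P)$ is connected.

Let $P,P'$ be crabs, possibly equal. A route $R$ of $P$ \emph{catches} $P'$ if $P'$ has a route $R'$ with the same last vertex such that
\begin{itemize}
\item $R'$ has length $0$, so that $R$ ends at a post of $P'$; or
\item $R$ avoids $K(P')$ and $R'$ avoids $K(P)$.
\end{itemize}
A claw, or a crab, catches $P'$ if one of its routes does. For every ordered pair $(P,P')$ and each claw of $P$ that catches $P'$, fix once and for all one such pair $(R,R')$ with $R$ in that claw. We call it a \emph{link} from $P$ to $P'$. The common last vertex of $R$ and $R'$ is its \emph{joint}.

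\medskip

Now let $\mu$ be a probability measure on $\mathcal P$, and let $P,P'$ be independent with law $\mu$. For a vertex $v$, let $\alpha(v)$ be the probability that $v$ is a centre of the gate of $P$ or the last vertex of a tip of $P$. Let $\nu(v)$ be the expected number of links from $P$ to $P'$ with joint $v$. Define
\[
\beta(v)=\alpha(v)+\frac{\nu(v)}{p+\nu(V(G))},\qquad \lambda(v)=\beta(B(v,6d)),\qquad L=\{v:\lambda(v)\le2\eta\}.
\]
Then $\beta(V(G))\le m+3\le4m$, and $\lambda(v)$ depends continuously on $\mu$. A crab $P$ is \emph{visible} if $\lambda<2\eta$ on all of $K^+(P)$. The \emph{cost} of a vertex set $Y$ is
\[
x(Y)=\mu\{P:\text{$P$ is visible and $K^+(P)$ meets $Y$}\}.
\]
Cost is monotone and subadditive. If $K^+(P)$ meets $B(v,3d)$, then $P$ has a centre in $B(v,6d)$. Hence $x(B(v,3d))\le2\eta$ for every $v\in L$, and therefore
\begin{equation}\label{eq:cost}
x(B(v,d))\le s\ \text{ for } v\in L,\qquad x(B(K,2d))\le s\ \text{ for every gate with } K\subseteq L.
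\end{equation}

\begin{definition}
A crab $P$ is \emph{healthy} for $\mu$ if the following hold.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} We have $\lambda\le\eta$ on $K^+(P)$, and every route of $P$ lies in $B(L,d)$.
\item\label{H2} Every route of $P$ has cost at most $16s$.
\item\label{H3} For each claw of $P$, the set of crabs caught by its routes other than the tip has measure at most $p$.
\item\label{H4} Either $P$ is closed, or each claw of $P$ catches a set of crabs of measure at least $p$.
\end{enumerate}
\end{definition}

\begin{lemma}[Healthy crab lemma]\label{lem:healthy}
For every probability measure $\mu$ on $\mathcal P$, some crab is healthy for~$\mu$.
\end{lemma}

\begin{proof}
\textbf{Choice of the gates:} Let $X_0$ be a maximal set of vertices with $\lambda>\eta$ that are pairwise at distance more than $12d$. The balls of radius $6d$ around them are disjoint, so $|X_0|\le4m/\eta$. By maximality, $\lambda\le\eta$ outside $B(X_0,12d)$.

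Using \eqref{eq:star}, choose gates $g_i=(K_i,h_i,h'_i)$ with centre sets $Z_i$ and handles $Q_i$, for $i=1,\dots,N$ in turn, such that $K_i\cup Q_i$ avoids $B(X_0\cup Z_1\cup\dots\cup Z_{i-1},14d)$. Then $\lambda\le\eta$ on $B(K_i\cup Q_i,2d)$, and
\begin{equation}\label{eq:triangular}
K_j\cup Q_j\text{ is disjoint from }K_i\text{ whenever }i<j.
\end{equation}

\noindent\textbf{Construction of the crabs:} Fix $i\in[N]$. Call a path in $G_{g_i}$ \emph{cheap} if it starts at a post, lies in $L$ and has cost at most $15s$. By \eqref{eq:cost}, each post on its own is a cheap path. A \emph{candidate} is a walk in $G_{g_i}$ that consists of a cheap path followed by at most $d$ further edges.

For each post, list the candidates starting there by non-decreasing length. Take the shortest initial part of the list that catches a set of crabs of measure at least $p$, or the whole list if there is no such part. Let its last member be the tip.

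This is a claw. Indeed, a proper initial segment of a candidate is a shorter candidate, which gives~\ref{C1}. For \ref{C2}, note that more than $d$ edges of $R$ follow any occurrence of $v$. So the segment of $R$ up to $v$ is a cheap path. A shortest path from $v$ to a vertex of $B(v,d)$ avoids $K_i$, and appending it gives a candidate that is shorter than $R$ and lies in $B(R,d)$.

The resulting crab satisfies \ref{H1} and \ref{H3} by construction, and \ref{H2} by \eqref{eq:cost}. Suppose for a contradiction that it violates \ref{H4} for every $i\in[N]$. Then it is not closed, and one of its claws, say the one at $h_i$, catches a set of measure less than $p$. This claw contains all candidates starting at $h_i$. Thus, for every $i\in[N]$:
\begin{enumerate}[label=(\alph*)]
\item\label{a} no handle of $g_i$ is cheap;
\item\label{b} the crabs with a post at the end of a cheap path from $h_i$ have total measure less than $p$.
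\end{enumerate}

\noindent\textbf{Many gates near one crab:} By \ref{a} we have $x(Q_i)>15s$. Let $A_i$ and $A'_i$ be the shortest subpaths of $Q_i$ that start at $h_i$ and $h'_i$, respectively, and have cost at least $2s$. By \eqref{eq:cost}, both have cost at most $3s$. Let $\mathcal A_i$ be the set of visible crabs $P$ such that $K^+(P)$ meets $A_i$ and avoids $K_i$. Define $\mathcal A'_i$ in the same way from $A'_i$. As $x(K_i)\le s$, both sets have measure at least $s$.

By averaging, there are a crab $P_0$ and a set $I\subseteq[N]$ with $|I|\ge Ns\ge p/s+2$ such that $P_0\in\mathcal A_i$ for all $i\in I$. For $i<j$ in $I$, let
\[
T_{ij}=A_i\cup K^+(P_0)\cup A_j\cup K_j\cup A'_j .
\]
Each of these five sets is connected and meets the next. The last four avoid $K_i$, by \eqref{eq:triangular} and since $P_0\in\mathcal A_i$. So $T_{ij}$ is connected in $G_{g_i}$. It contains $h_i$, lies in $L$, and has cost at most $11s$ by \eqref{eq:cost}.

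If some crab $P$ belonged to both $\mathcal A'_i$ and $\mathcal A'_j$, then $T_{ij}\cup K^+(P)\cup A'_i$ would be a subset of $L$ of cost at most $15s$ that is connected in $G_{g_i}$ and contains both posts. This contradicts \ref{a}. Hence the sets $\mathcal A'_j$ with $j\in I$ are pairwise disjoint.

Now let $i=\min I$. The union of the $\mathcal A'_j$ with $j\in I\setminus\{i\}$ has measure at least $p+s$. Discard from it the crabs $P$ for which $K^+(P)$ meets $K_i$; measure at least $p$ remains. For each remaining $P\in\mathcal A'_j$, the set $T_{ij}\cup K^+(P)$ contains a cheap path in $G_{g_i}$ from $h_i$ to a post of $P$. This contradicts~\ref{b}.
\end{proof}

\section{The tide pool (aka Finding an equilibrium)}\label{sec:pool}

\begin{lemma}\label{lem:equilibrium}
There is a probability measure $\mu$ on $\mathcal P$ such that every crab in its support is healthy for $\mu$.
\end{lemma}

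\begin{proof}
Let $\Delta_P$ be the set of measures for which $P$ is healthy. By Lemmas~\ref{lem:fixed} and~\ref{lem:healthy}, it is enough to check that $\Delta_P$ is closed. Catching does not depend on $\mu$, and $\lambda$ is continuous in $\mu$. So \ref{H1}, \ref{H3} and \ref{H4} are built by finite conjunctions and disjunctions from weak inequalities between continuous functions. Visibility of a given crab is an open condition on $\mu$. Hence the cost of a fixed set is lower semicontinuous in $\mu$, and \ref{H2} is a closed condition too.
\end{proof}

From now on $\mu$ is this measure, and we only consider crabs in its support. They are all visible by~\ref{H1}. Thus $x(Y)$ is simply the probability that $K^+(P)$ meets $Y$ for a random crab $P$.

Condition \ref{H3} says nothing about tips, nor about how often a crab is caught. At equilibrium both are under control.

\begin{lemma}\label{lem:sparse}
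The following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{E1} For every vertex $z$, the crabs with a route ending at $z$ have total measure at most $2p$.
\item\label{E2} For every crab $P$, the crabs that catch $P$ or are caught by $P$ have total measure at most $10p$.
\item\label{E3} We have $\nu(V(G))\le6p$, and $\nu(B(z,3d))\le7ps$ for every vertex $z$ on a route.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z$ lies on a route, then $z\in B(L,d)$ by \ref{H1}, and so
\begin{equation}\label{eq:beta}
\beta(B(z,3d))\le2\eta\le s.
\end{equation}

\ref{E1}: We may assume that $z$ lies on a route. By \eqref{eq:beta}, the crabs with a tip ending at $z$ have measure at most $s$. Let $\mathcal Q$ be the set of crabs $P$ with a route $R_P$ that ends at $z$ and is not a tip, and let $M=\mu(\mathcal Q)$. For every $(P,P')\in\mathcal Q^2$, either $R_P$ catches $P'$, or $R_P$ meets $K(P')$, or $R_{P'}$ meets $K(P)$. By \ref{H3} and \ref{H2}, these three sets of pairs have measure at most $Mp$, $16Ms$ and $16Ms$. Hence $M\le p+32s$, and $M+s\le2p$.

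\ref{E2}: By \ref{E1}, a tip catches measure at most $2p$. So by \ref{H3} each claw catches measure at most $3p$, and $P$ catches measure at most $6p$. The second alternative in the definition of catching is symmetric. Thus a crab that catches $P$ and is not caught by $P$ has a route ending at a post of $P$. By \ref{E1}, such crabs have measure at most $4p$.

\ref{E3}: As each claw catches measure at most $3p$, we have $\nu(V(G))\le6p$. Therefore $\nu\le7p\beta$, and the rest follows from \eqref{eq:beta}.
\end{proof}

\section{The Forging of the Rings (aka Packing many rings)}\label{sec:forge}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
We show that \eqref{eq:star} implies the first outcome.

\medskip
\noindent\textbf{Setup:} Let $P_1,\dots,P_n$ be independent random crabs with law $\mu$, and write $K_i=K(P_i)$ and $K_i^+=K^+(P_i)$. For every closed crab, fix beforehand one route that is a handle, and call it \emph{the} handle of that crab. For $i\ne j$, a \emph{link between $i$ and $j$} is a link from $P_i$ to $P_j$ or from $P_j$ to $P_i$. We also say that it is a link \emph{at} $i$ and at $j$. Let $D_i$ be the union of $K_i$, the handle of $P_i$ if $P_i$ is closed, and the routes that $P_i$ contributes to the links at $i$.

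The indices $i\le n/4$ are the \emph{hubs}. We use the following terms.
\begin{itemize}
\item Two indices are \emph{neighbours} if there is a link between them. We write $\deg(i)$ for the number of neighbours of $i$.
\item Distinct indices $i,j$ \emph{clash} if they are neighbours, or if some link at $i$ and some link at $j$ have joints at distance at most $3d$.
\item An index $i$ is \emph{spoiled} if $K_i^+$ meets $K_j$ or the handle of $P_j$ for some $j\ne i$, or meets a link between two indices other than $i$.
\item A non-hub $i$ is \emph{stranded} if $P_i$ is not closed and one of its claws catches no $P_j$ with $j$ a hub.
\end{itemize}

\begin{claim}\label{cl:sample}
With positive probability, at most $10^{-11}n$ indices are spoiled, at most $n/100$ are stranded, $\sum_i\deg(i)^2\le10^6n$, and at most $10^6n$ ordered pairs clash.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:sparse}\ref{E3}, the expected number of links is at most $6pn^2=240n$. Each set $K_j$ has cost at most $s$, each handle at most $16s$, and each link at most $32s$. The sets that can spoil $i$ are independent of $P_i$. So $i$ is spoiled with probability at most $17ns+240\cdot32ns\le10^{-12}$.

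By \ref{H4}, a non-hub is stranded with probability at most $2(1-p)^{n/4}\le2e^{-10}\le10^{-4}$.

Given $P_i$, the variable $\deg(i)$ is binomial with mean at most $10pn=400$, by Lemma~\ref{lem:sparse}\ref{E2}. So $\deg(i)^2$ has expectation at most $2\cdot10^5$.

Distinct indices $i,j$ are neighbours with probability at most $10p$, and have a common neighbour with probability at most $n(10p)^2$. If they clash and neither of these events occurs, then the two links that witness the clash are between $i,i'$ and between $j,j'$, where all four indices are distinct. For fixed $i',j'$ this has probability at most $12p\cdot14ps$, by independence and Lemma~\ref{lem:sparse}\ref{E3}. So $i$ and $j$ clash with probability at most
\[
10p+100np^2+168n^2p^2s\le2\cdot10^5/n .
\]

By Markov's inequality, each of the four assertions fails with probability at most $1/5$.
\end{proof}

Fix an outcome as in Claim~\ref{cl:sample}.

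\begin{claim}\label{cl:far}
If $i\ne j$ are not spoiled and do not clash, then $\dist(D_i,D_j)>d$.
\end{claim}

\begin{proof}
There is no link between $i$ and $j$. As neither is spoiled, $D_j$ avoids $K_i^+$ and $D_i$ avoids $K_j^+$. Suppose that $u\in D_i$ and $v\in D_j$ are at distance at most $d$. Then $\dist(u,K_i)>d$, since $v\notin K_i^+$, and likewise $\dist(v,K_j)>d$. So $u$ lies on one of the routes $R$ that make up $D_i$, and $v$ lies on one of the routes $R'$ that make up $D_j$.

Assume that $u$ is at distance more than $d$ from the last vertex of $R$. By \ref{C2}, $P_i$ has a route in $B(R,d)$ that ends at $v$. This route avoids $K_j$, because $R$ avoids $K_j^+$. By \ref{C1}, an initial segment of $R'$ is a route of $P_j$ that ends at $v$, and it avoids $K_i$. Then $P_i$ catches $P_j$, a contradiction.

So $u$ is within distance $d$ of the last vertex of $R$. In particular $R$ does not end in $K_i$, so it is not the handle of $P_i$. Hence $u$ is within distance $d$ of the joint of a link at $i$. The same holds for $v$ and $j$. Thus $i$ and $j$ clash, a contradiction.
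\end{proof}

\begin{claim}\label{cl:ring}
Let $J\subseteq[n]$ contain all spoiled indices and satisfy $|J|\le10^{-10}n$. Then there is a set $I\subseteq[n]\setminus J$ with $|I|\le4\log n$ such that $\bigcup_{i\in I}D_i$ contains a ring.
\end{claim}

\begin{proof}
If $P_i$ is closed for some $i\notin J$, take $I=\{i\}$. So assume that there is no such $i$.

By the Cauchy-Schwarz inequality, $\sum_{j\in J}\deg(j)\le(10^{-10}n\cdot10^6n)^{1/2}=n/100$. Hence at least $n/2$ non-hubs lie outside $J$, are not stranded, and have no neighbour in $J$. For each such $i$ and each claw of $P_i$, choose a link from that claw to a hub. Regard $i$ as an edge between these two hubs, which may be equal. This defines a multigraph with $n/4$ vertices and at least $n/2$ edges. By Lemma~\ref{lem:girth} it has a cycle of length at most $2\log n$. Let $I$ be the set of vertices and edges of this cycle. Then $I$ avoids $J$, and $|I|\le4\log n$.

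Pick a non-hub $i\in I$. Let $g$ be the gate of $P_i$, and let $(R_1,R'_1)$ and $(R_2,R'_2)$ be the links chosen for $i$. Let $T$ be the union of $R'_1$, $R'_2$, the sets $K_j$ with $j\in I\setminus\{i\}$, and the links chosen for the other non-hubs in $I$. Going around the cycle shows that $T$ is connected.

Moreover, $T$ avoids $K_i$. For the sets $K_j$ and the other links, this is because $i$ is not spoiled. Each of $R'_1,R'_2$ either avoids $K_i$ by the definition of catching, or is a single vertex of some $K_j$. As $R_1$ and $R_2$ are walks in $G_g$ from the two posts to $T$, the set $R_1\cup T\cup R_2$ contains a handle of $g$. Together with $K_i$, this handle forms the required ring.
\end{proof}

\noindent\textbf{Construction of the packing:} Start with the set $J$ of all indices that are spoiled or clash with more than $10^{17}$ others. By Claim~\ref{cl:sample}, $|J|\le2\cdot10^{-11}n$. Now repeat the following $k$ times: apply Claim~\ref{cl:ring}, record the ring, and add to $J$ the set $I$ and all indices that clash with a member of $I$. In total this adds at most
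\[
k\cdot4\log n\cdot(10^{17}+1)\le5\cdot10^{-11}n
\]
indices, so Claim~\ref{cl:ring} applies each time. By Claim~\ref{cl:far}, the $k$ rings are pairwise at distance more than $d$.
\end{proof}

\section{Proof of the main theorems (One ring to rule them all)}\label{sec:final}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:long}]
Theorem~\ref{thm:main} is the case $\ell=3$ of Theorem~\ref{thm:long}. Let $m=\lceil\ell/d\rceil$. A path $J$ on $\ell-1$ vertices contains a set $Z$ of at most $m$ vertices with $B(J,1)\subseteq B(Z,d)$: take every $d$th vertex, starting with the first. So all gates below are $(m,d)$-small.

For the first statement, take a gate for every path $J$ on $\ell-1$ vertices that meets $S$, with $K=V(J)$ and with the ends of $J$ as posts. A handle has an inner vertex, so together with $J$ it forms an $S$-cycle of length at least $\ell$. Conversely, every such cycle arises in this way. The rings are thus exactly the vertex sets of these cycles, and Theorem~\ref{thm:ring} applies.

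For the second statement, take a gate for every induced path $J$ on $\ell-1$ vertices whose interior $J^\circ$ meets $S$, with $K=B(J^\circ,1)$ and with the ends of $J$ as posts. Let $Q$ be a handle, and let $Q'$ be a shortest path between the posts in $G[V(Q)]$. The posts are non-adjacent, and no inner vertex of $Q'$ lies in $K$. So $J\cup Q'$ is an induced $S$-cycle of length at least $\ell$ inside the ring. Conversely, every such cycle $C$ is the union of one of the paths $J$ and a handle, and the corresponding ring lies in $B(C,1)$. Theorem~\ref{thm:ring} now gives the statement with radius $14d+1\le15d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fat}]
Let $d=3q$. Take the gate $(B(v,d),h_1,h_2)$ for every $v\in S$ and all $h_1,h_2\in B(v,d)$ at distance $2d$ from each other. These gates are $(1,d)$-small. A handle and a geodesic from $h_1$ to $h_2$ through $v$ form a cycle that is $q$-fat at $v$. So every ring contains a cycle in $\mathcal C$. Conversely, every $C\in\mathcal C$ arises in this way, from a ring that lies in $B(C,d)$. Theorem~\ref{thm:ring} gives the statement with radius $15d=45q$.
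\end{proof}

\section{There and Back Again (aka Balls of radius one)}\label{sec:induced}

This section is independent of the previous ones. We grow a frame by adding ears, as in \cite{Sim,PW}. As in \cite{AGHK,AK,CMPRR}, we choose short ears and guard the places where they attach. The difference is that all kinds of ears compete in a single minimisation, as cycles with nonzero label in a quotient graph. This makes the chosen ear isometric, by the three-path argument of Thomassen~\cite{Tho}.

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
\textbf{Setup:} Let $F$ be the set of edges with an end in $S$. The $S$-cycles are the cycles with an edge in $F$. For a subgraph $H$ of $G$, call the components of $H-F$ its \emph{classes}. Let $H^*$ be the multigraph whose vertices are the classes and whose edges are those of $F\cap E(H)$. Let $\Sigma(H)$ be the cycle space of $H^*$ over $\mathbb F_2$, and let $\rho(H)$ be its dimension. Since classes are connected, $\Sigma(H)$ consists of the sets $F\cap E(C)$, where $C$ ranges over the subgraphs of $H$ with all degrees even. In particular, $\Sigma(H)$ can only grow when $H$ grows.

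Let $n=\lceil ck\log(2k)\rceil$ for a sufficiently large absolute constant $c$. We maintain a set $A\subseteq V(G)$ and a set $W\subseteq A$ of \emph{guards}, both initially empty. A vertex is \emph{free} if it lies outside $A\cup B(W,1)$.

Define a multigraph $M$ as follows. Take the subgraph of $G$ induced by $A$ and the free vertices, delete the edges inside $A$, and identify $A$ to a single vertex $a$, keeping parallel edges. If $A$ is empty, then $a$ is an isolated vertex. The \emph{label} of an edge $e$ of $M$ is a set of at most two elements: it contains $e$ if $e\in F$, and it contains the class of $G[A]$ in which $e$ has an end, if there is one. The label of a walk is the symmetric difference of the labels of its edges. A cycle is \emph{essential} if its label is nonempty.

\medskip
\noindent\textbf{Growing the frame:} While $\rho(G[A])<n$ and $M$ has an essential cycle, do the following. Choose a shortest essential cycle $C$ and let $Y=V(C)\setminus\{a\}$. Add to $W$
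\begin{itemize}
\item one arbitrary vertex of $Y$,
\item all vertices of $Y$ at distance at most $2$ from $a$ in $M$, and
\item all vertices of $A$ with a neighbour in $Y$.
\end{itemize}
Then add $Y$ to $A$.

The cycle $C$ is isometric in $M$. Indeed, suppose that a path between two vertices of $C$ is shorter than both arcs of $C$ between them. It forms a closed walk with each arc, and both walks are shorter than $C$. One of them has a nonempty label and thus contains an essential cycle, a contradiction.

\begin{claim}\label{cl:degree}
At all times, every free vertex has at most $5$ neighbours in $A$. Each step adds at most $55$ guards. The graph $G[A]$ has maximum degree at most $16$, and its vertices outside $W$ have degree $2$.
\end{claim}

\begin{proof}
Let $v$ be free; then $v$ was free in all earlier steps. Suppose that $v$ has neighbours in the sets $Y$ of two different steps. In the later step $v$ was adjacent to $a$, so its neighbours in that set $Y$ became guards, a contradiction. Thus all neighbours of $v$ in $A$ come from one cycle $C$. As $C$ was isometric, they are pairwise within distance $2$ along $C$, so there are at most $5$ of them.

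Similarly, the vertices of $Y$ within distance $2$ of $a$ are pairwise within distance $4$ along $C$, so there are at most $9$ of them. They include all vertices of $Y$ with a neighbour in the old set $A$. So a step adds at most $1+9+45$ guards.

A vertex of $A$ has at most $2$ neighbours in its own set $Y$, and at most $5$ in earlier ones. It has neighbours in at most one later set, because it then becomes a guard, and it has at most $9$ there. A vertex outside $W$ has only its two neighbours on $C$.
\end{proof}

\begin{claim}\label{cl:steps}
The process stops after at most $2n$ steps.
\end{claim}

\begin{proof}
Let $\kappa$ be the number of components of $G[A]$. It suffices to show that $2\rho(G[A])-\kappa$ increases in every step, as it starts at $0$ and is less than $2n$ before each step.

The set $Y$ is connected. If it has neighbours in two components of $G[A]$, then $\kappa$ decreases and we are done. Otherwise $\kappa$ increases by at most $1$, and the edges of $C$ can be completed to a cycle $C'$ of $G$ by a possibly trivial path in $G[A]$. As $C$ is essential, either $C'$ has an edge in $F$ outside $G[A]$, or this path joins two different classes. In both cases $F\cap E(C')\notin\Sigma(G[A])$, so $\rho$ increases.
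\end{proof}

In the end we thus have $|W|\le110n$. Let $H=G[A]$.

\medskip
\noindent\textbf{The hitting set:} Suppose that $\rho(H)<n$, so that $M$ has no essential cycle. Fix a maximal spanning forest of $H^*$. Let $X$ consist of $W$ and one end of each of the $\rho(H)$ edges of $H^*$ outside this forest. Then $|X|\le111n$.

Let $C$ be a cycle in $G-B(X,1)$. Its edges outside $H$ form a subgraph of $M$ with even degrees, so their labels cancel. That is, none of them lies in $F$, and every class of $H$ is incident with an even number of them. Since $C$ crosses every cut an even number of times, it follows that $F\cap E(C)\in\Sigma(H)$. But this set lies in the forest, so it is empty. Hence $C$ is not an $S$-cycle.

\medskip
\noindent\textbf{The packing:} Suppose now that $\rho(H)\ge n$. Every set $Y$ contains a guard. So by Claim~\ref{cl:degree}, $H-W$ consists of at most $16|W|$ paths, all of whose vertices have degree $2$ in $H$. Replace each of these paths that has more than one edge by a single edge between its ends. Put this edge in $F$ if the path had an edge in $F$. The resulting graph $H'$ has $\Oh(n)$ vertices and maximum degree at most $16$, and $\rho(H')=\rho(H)$.

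Let $H''$ consist of a maximal spanning forest of $H'-F$ and all edges of $H'$ in $F$. Every cycle of $H''$ has an edge in $F$, and the cycle space of $H''$ has dimension $\rho(H')\ge n$. Repeatedly choose a shortest cycle in what is left of $H''$, and delete it together with its neighbours in $H'$.

Deleting a vertex lowers the dimension of the cycle space by at most $16$. While this dimension is at least $n/2$, at least $n/32$ vertices are therefore needed to hit all cycles. The \EP\ theorem then gives $\Omega(n/\log n)$ disjoint cycles, so a shortest cycle has length $\Oh(\log n)$. Each round thus lowers the dimension by $\Oh(\log n)$, and for large $c$ we complete $k$ rounds. The chosen cycles are anticomplete in $H'$. They correspond to anticomplete $S$-cycles in $H$, which is an induced subgraph of $G$.

\medskip
\noindent\textbf{Running time:} It only remains to explain how to find a shortest essential cycle $C$. Take a breadth-first search tree rooted at a vertex of $C$. Then $C$ is the sum of the fundamental cycles of its non-tree edges. None of these is longer than $C$, and one of them is essential. So it is enough to inspect the fundamental cycles of one such tree for each root.
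\end{proof}

\section{Discussion}\label{sec:discuss}

\paragraph{Two prescribed sets.}
Cycles that meet each of two prescribed sets have the ordinary \EP\ property~\cite{HJW}. Theorem~\ref{thm:main} does not extend to them. For all $t,r\in\N$, Nguyen, Scott and Seymour~\cite{NSS} constructed a graph with vertex sets $S,T$ such that no three $S$--$T$ paths are pairwise at distance at least $3$, and yet no $t$ balls of radius $r$ meet all $S$--$T$ paths. Replace every vertex by a triangle and every edge by a $K_{3,3}$. This preserves the distances between different triangles. Every $S$--$T$ path now yields a cycle that meets both blown-up sets, and every such cycle projects to a connected set that meets $S$ and $T$. So there are no three such cycles pairwise at distance at least $3$, and no $t$ balls of radius $r$ hit them all.

\paragraph{The dependence on the length.}
Ahn and Kwon~\cite{AK} also conjecture that $\Oh(\ell k+k\log k)$ balls suffice for anticomplete $S$-cycles of length at least $\ell$. We do not prove this. For $d=1$ and $\ell>3$, Theorem~\ref{thm:long} improves their number of balls but has radius $14$ instead of $1$. For $d=1$ and $S=V(G)$, its dependence on $\ell$ is worse than that in \cite{CDJ,CMPRR}. The factor $m^2$ in Theorem~\ref{thm:ring} comes only from the set $X_0$ in Lemma~\ref{lem:healthy}, and we expect that it can be avoided.

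\begin{conjecture}
Theorem~\ref{thm:ring} holds with $\Oh(mk\log k)$ balls of radius $\Oh(d)$.
\end{conjecture}

\paragraph{Algorithms and infinite graphs.}
The proof of Theorem~\ref{thm:ring} takes a fixed point in a simplex of very large, but finite, dimension. We do not know whether the outcomes of Theorem~\ref{thm:main} can be found in polynomial time for $d\ge2$, or whether the theorem holds for all infinite graphs.

\end{document}
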